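# A short proof of the Pushkar–Duzhin bounds for billiard trajectories of period two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M\subset\mathbb R^n$ be a generic closed $m$-dimensional submanifold with total mod 2 Betti number $B$. For $p=2,3$ it has at least $\binom Bp+\frac m2B^{p-1}$ billiard trajectories of period $p$. We prove both bounds by one elementary argument. An estimate at an acute angle of a triangle gives the Morse inequality without any convexity assumption. A single exact sequence gives the required Betti numbers.

## 1. Introduction

All chains and homology groups have coefficients in $\mathbb F_2$. Let $M\subset\mathbb R^n$ be a smooth closed $m$-dimensional submanifold, let $B=\dim H_*(M)$, and let $p\in\{2,3\}$.

A *$p$-periodic billiard trajectory* is a tuple $(x_1,\dots,x_p)$ of distinct points of $M$ such that
$$
\frac{x_i-x_{i+1}}{|x_i-x_{i+1}|}+\frac{x_i-x_{i-1}}{|x_i-x_{i-1}|}\perp T_{x_i}M\qquad(i\in\mathbb Z/p).
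$$
Trajectories are counted up to dihedral symmetry, which for $p\le3$ means up to all permutations.

Let $\Delta\subset M^p/S_p$ be the image of the tuples with a repeated entry. Then
$$U=(M^p/S_p)\setminus\Delta$$
is a smooth manifold of dimension $pm$. The trajectories are the critical points on $U$ of
$$L=\sum_{i<j}r_{ij},\qquad r_{ij}=|x_i-x_j|.$$
This function is the length of the closed polygon if $p=3$, and half of it if $p=2$. The embedding is *generic* if all critical points of $L$ on $U$ are nondegenerate.

**Theorem.** *For a generic embedding, the number $N_p$ of $p$-periodic trajectories is at least $\binom Bp+\frac m2B^{p-1}$. That is,*
$$
N_2\ge\frac{B^2+(m-1)B}{2},\qquad N_3\ge\frac{B^3+3(m-1)B^2+2B}{6}.
$$

### Previous work

The first bound is due to Pushkar [10]. The second is due to Duzhin [3], whose main theorem is the statement above. Duzhin's proof has four parts:

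1. a Morse inequality for the pair $(M^p/S_p,\Delta)$, taken from [2];
2. Dold's theory of functors of simplicial modules, used to replace $M$ by a bouquet of spheres;
3. for $p=3$, Farber and Tabachnikov's spectral sequence computation for a single sphere [6];
4. a cell-by-cell computation for the bouquet.

As reported in [4], Farber and Tabachnikov noticed that the period 3 proof covered only manifolds lying on a strictly convex hypersurface. Duzhin's repair [4] bends $M$ onto a sphere and follows the critical manifolds of an auxiliary Morse–Bott function. It also uses nondegeneracy of the trajectories of smaller period. I know of no other proof of the period 3 bound in the literature.

Parts 2–4 could be replaced by the general theorem of Bödigheimer, Cohen and Taylor on configuration spaces [1], which rests on the homology of iterated loop spaces. For $p=2$, Richardson [11] already computed the relative Betti numbers by Smith's method for involutions and applied them to critical chords.

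### What is new

The bounds and the Betti numbers are known. The contribution is a short proof that uses none of the results above. It rests on two observations.

* **The function $L+\varepsilon\sum\log r_{ij}$ has no critical points near $\Delta$, uniformly in $\varepsilon\ge0$.** This follows by looking at one vertex. It replaces part 1 and its repair. The perturbation is suggested by the product of side lengths, which [6] uses to truncate the configuration space in the convex case.
* **Period 3 is the same involution problem as period 2.** On the cyclic cube $M^3/(\mathbb Z/3)$, reversing a triangle is an involution with fixed set $M^2$, and it permutes an explicit homology basis of cycles. This replaces parts 2–4. The cyclic cube also appears in [2], where mod 3 coefficients give a bound without the term involving $m$.

The proof needs neither connectedness of $M$ nor any hypothesis on the other period.

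We use the triangulability of smooth manifolds, the Künneth formula, and two further textbook facts.

**(M)** If a Morse function on a manifold has compact sublevel sets, then it has at least $\dim H_k$ critical points of index $k$, where $H_k$ is the homology of the manifold [9, Theorem 3.5].

**(D)** If $(Y,Z)$ is a finite CW pair and $Y\setminus Z$ is a $d$-manifold without boundary, then $H_{d-k}(Y\setminus Z)\cong H_c^k(Y\setminus Z)\cong H^k(Y,Z)$. This is Poincaré duality [7, Theorem 3.35].

## 2. The Morse inequality

**Lemma 1.** *For a generic embedding, $L$ has at least $\dim H_{pm-k}(U)$ critical points of index $k$.*

*Proof.* Short chords of a compact submanifold are uniformly close to being tangent. So there is $\delta>0$ such that
$$
\Big\langle\nu,\frac{x-y}{|x-y|}\Big\rangle\le\frac{|\nu|}3
\quad\text{whenever } x,y\in M,\ \ 0<|x-y|<\delta,\ \ \nu\perp T_xM. \tag{1}
$$
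For $\varepsilon\ge0$ define on $U$
$$L_\varepsilon=\sum_{i<j}(r_{ij}+\varepsilon\log r_{ij}).$$
We claim that all critical points of all $L_\varepsilon$ lie in the compact set $K=\{\min r_{ij}\ge\delta\}\subset U$.

Take a critical point. If $p=3$, label its vertices so that $r_{12}\le r_{23}\le r_{13}$. The Euclidean gradient of $L_\varepsilon$ with respect to $x_1$ is
$$
\nu=\sum_{j=2}^p w_ju_j,\qquad u_j=\frac{x_1-x_j}{r_{1j}},\qquad w_j=1+\frac{\varepsilon}{r_{1j}},
$$
and it is orthogonal to $T_{x_1}M$. If $p=3$, then $0<w_3\le w_2$. Moreover the angle at $x_1$ is acute, even for a collinear triple, because
$$2r_{12}r_{13}\langle u_2,u_3\rangle=r_{12}^2+r_{13}^2-r_{23}^2>0.$$
So for both values of $p$ we have $\langle\nu,u_2\rangle\ge w_2>0$ and $|\nu|\le2w_2$. By (1), the shortest side $r_{12}$ is at least $\delta$. This proves the claim.

In particular, the Morse function $L=L_0$ has finitely many critical points. By the implicit function theorem, they have disjoint open neighbourhoods each containing exactly one critical point of $L_\varepsilon$ for all small $\varepsilon$. That point is nondegenerate and has the same index. On the rest of $K$, the differential $dL$ is bounded away from zero, hence so is $dL_\varepsilon$ for small $\varepsilon$. Thus for small $\varepsilon>0$, the function $L_\varepsilon$ is Morse on $U$ and has as many critical points of each index as $L$.

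Each summand $r_{ij}+\varepsilon\log r_{ij}$ is bounded above and tends to $-\infty$ as $r_{ij}\to0$. So $-L_\varepsilon$ has compact sublevel sets. Its critical points of index $pm-k$ are those of $L_\varepsilon$ of index $k$, and (M) finishes the proof. ∎

## 3. Counting with an involution

The next lemma is a form of the classical Smith sequence computation; compare [11] and [8, Lemma 2.5]. We give the whole proof.

**Lemma 2.** *Let $\tau$ be an involution of a finite CW complex $X$ that permutes the cells and fixes pointwise every cell it preserves. Let $F$ be its fixed set. Suppose that a basis of $H_*(X)$ is represented by homogeneous cellular cycles*
$$\alpha_1,\tau\alpha_1,\ \dots,\ \alpha_q,\tau\alpha_q,\quad\gamma_1,\dots,\gamma_s,\qquad\text{with }\tau\gamma_j=\gamma_j\text{ as chains.}$$
*Then*
$$\dim H_*(X/\tau,F)=q+\sum_j\deg\gamma_j-\sum_k k\dim H_k(F).$$

*Proof.* Let $C=C_*(X)$ be the cellular chain complex and put $A=(1+\tau)C$. The kernel of $1+\tau$ is spanned by the sums $e+\tau e$ and the fixed cells, so it equals $A\oplus C_*(F)$. This is also the kernel of the surjection $C\to C_*(X/\tau,F)$. Hence $A\cong C_*(X/\tau,F)$, and we have an exact sequence of complexes
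$$0\to A\oplus C_*(F)\xrightarrow{\ \iota\ }C\xrightarrow{1+\tau}A\to0.$$
Its long exact sequence gives
$$0\to(\operatorname{coker}\iota_*)_k\to H_k(A)\to(\ker\iota_*)_{k-1}\to0. \tag{2}$$

Every class in the image of $\iota_*$ is $\tau$-invariant. The invariant classes have the basis $[\alpha_i+\tau\alpha_i]$, $[\gamma_j]$. These classes are represented by invariant cycles, so they lie in the image. They therefore form a basis of the image.

Let $R(t)$ and $P_F(t)$ be the Poincaré polynomials of $H_*(A)$ and $H_*(F)$, and put
$$Q(t)=\sum_it^{\deg\alpha_i},\qquad V(t)=\sum_jt^{\deg\gamma_j}.$$
The image, cokernel and kernel of $\iota_*$ have Poincaré polynomials $Q+V$, $Q$ and $R+P_F-Q-V$, respectively. So (2) says that $R=Q+t(R+P_F-Q-V)$, or
$$(t-1)(R-Q)=t\,(V-P_F). \tag{3}$$
Divide by $t$ and differentiate at $t=1$. This gives $R(1)-q=V'(1)-P_F'(1)$, as claimed. ∎

## 4. Proof of the theorem

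Let $G\subset S_p$ be the group of even permutations. It has order 1 or 3. For any set $E$, swapping the first two coordinates induces an involution $\tau$ of $E^p/G$, with the following evident property.

> $(*)$ The fixed elements are the classes $[x,x]$ if $p=2$, and the classes $[x,x,y]$ if $p=3$, where $x=y$ is allowed. Each has exactly one representative of this form. The other elements form one $\tau$-pair for each $p$-element subset of $E$.

We apply $(*)$ first to the points of $M$, and then to a basis of its homology.

**The space.** Let $X=M^p/G$ and let $F$ be the fixed set of $\tau$. By $(*)$ and compactness,
$$F\cong M^{p-1},\qquad (X/\tau,F)=(M^p/S_p,\Delta).$$

Triangulate $M$ and order its vertices. Give $M^p$ the standard product triangulation [5, Chapter II, §8]. Its simplices are the increasing sequences, in the coordinatewise order, of vertices of a product of simplices $\sigma_1\times\dots\times\sigma_p$. The group $S_p$ acts simplicially and preserves this order. So a permutation that preserves a simplex fixes it pointwise. Hence $X$ is a CW complex whose cells are the $G$-orbits of simplices, and $\tau$ acts on the cells as Lemma 2 requires.

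**The basis.** Choose simplicial cycles $z_1,\dots,z_B$, of degrees $d_1,\dots,d_B$, representing a basis of $H_*(M)$. By the Künneth formula, the cycles $z_{i_1}\times\dots\times z_{i_p}$ represent a basis of $H_*(M^p)$. Here a product of simplices means the sum of the top-dimensional simplices into which it is divided. There are no signs mod 2, so $S_p$ permutes these cycles themselves by permuting their indices.

The complex $C_*(X)$ is the complex of coinvariants $C_*(M^p)_G$, obtained by identifying $gc$ with $c$ for all $g\in G$. Since $|G|$ is odd, averaging over $G$ shows that taking coinvariants is exact. Therefore $H_*(X)=H_*(M^p)_G$.

Thus the images of the product cycles represent a basis of $H_*(X)$ indexed by $\{1,\dots,B\}^p/G$, and $\tau$ permutes these cycles as it permutes their indices. By $(*)$, Lemma 2 applies with $q=\binom Bp$.

**The count.** If $p=2$, the fixed cycles are $z_i\times z_i$, and $F\cong M$. Hence
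$$\dim H_*(X/\tau,F)=\binom B2+\sum_i2d_i-\sum_id_i=\binom B2+\sum_id_i.$$
If $p=3$, the fixed cycles are the images of $z_i\times z_i\times z_j$, and $F\cong M^2$. Hence
$$\dim H_*(X/\tau,F)=\binom B3+\sum_{i,j}(2d_i+d_j)-\sum_{i,j}(d_i+d_j)=\binom B3+B\sum_id_i.$$

By Poincaré duality on $M$, the list of degrees $d_i$ is symmetric about $m/2$, so $\sum_id_i=mB/2$. Finally, Lemma 1 and (D) give
$$N_p\ \ge\ \dim H_*(U)=\dim H_*(X/\tau,F)=\binom Bp+\frac m2B^{p-1}.\qquad∎$$

**Remark.** The proof also controls the Morse indices. Put $P(t)=\sum_it^{d_i}$. Then $V=P(t^2)P(t)^{p-2}$ and $P_F=P(t)^{p-1}$. By (3), Lemma 1 and (D), the number of $p$-periodic trajectories of index $k$ is at least the coefficient of $t^k$ in
$$\sum_{i_1<\dots<i_p}t^{d_{i_1}+\dots+d_{i_p}}+P(t)^{p-2}\sum_{i=1}^B\ \sum_{d_i<l\le2d_i}t^l.$$
For $M=S^2$ and $p=3$ this is $t^3+t^4+t^5+t^6$, in agreement with the explicit cellular computation in [2, §5].

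## References

1. C.-F. Bödigheimer, F. Cohen, L. Taylor, *On the homology of configuration spaces*, Topology 28 (1989), 111–123.
2. F. Duzhin, *On the lower bounds for the number of periodic billiard trajectories in manifolds embedded in Euclidean space*, arXiv:math/0112178.
3. F. Duzhin, *Lower bounds for the number of closed billiard trajectories of period 2 and 3 in manifolds embedded in Euclidean space*, arXiv:math/0112180.
4. F. Duzhin, *Lower bounds on the number of closed trajectories of generalized billiards*, Zap. Nauchn. Sem. POMI 325 (2005), 113–126; arXiv:math/0604236.
5. S. Eilenberg, N. Steenrod, *Foundations of Algebraic Topology*, Princeton University Press, 1952.
6. M. Farber, S. Tabachnikov, *Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards*, arXiv:math/9911226; and *Periodic trajectories in 3-dimensional convex billiards*, arXiv:math/0106049.
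7. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
8. V. Kharlamov, R. Răsdeaconu, *On the Smith–Thom deficiency of Hilbert squares*, arXiv:2310.19120.
9. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
10. P. Pushkar, *Periodic trajectories of billiard dynamical systems*, Ph.D. thesis, Moscow, 1998.
11. M. Richardson, *The relative connectivities of symmetric products*, Bull. Amer. Math. Soc. 41 (1935), 528–534.
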